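\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Emb}{Emb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\title{Counting orbits in the types of a torsion-free hyperbolic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every torsion-free hyperbolic group $G$ we determine the largest number of $\Aut(G)$-orbits in a first-order type. This number is attained by the type of a single element, and it can be computed from a presentation. We obtain a characterization of the almost homogeneous groups, and we correct the criterion for homogeneity of Dente-Byron and Perin.
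\end{abstract}

\section{Introduction}

The solution of Tarski's problem by Sela and by Kharlampovich and Myasnikov, and its extension to hyperbolic groups (see \cite{Se,KM}), made it possible to ask how well first-order formulas separate the elements of such a group.

Throughout, $G$ is a non-cyclic torsion-free hyperbolic group. The \emph{type} of a finite tuple $u$ in $G$ is the set of formulas in the language of groups which $u$ satisfies. Let $n(u)$ be the number of $\Aut(G)$-orbits of tuples having the same type as $u$, and put
$$d(G)=\sup_u n(u)\in\{1,2,\dots,\infty\}.$$
The group is \emph{homogeneous} if $d(G)=1$. Following Andr\'e \cite{An}, it is \emph{almost homogeneous} if every $n(u)$ is finite, and \emph{uniformly} so if $d(G)<\infty$.

Free groups are homogeneous \cite{PS,OH}, most surface groups are not \cite{PS}, and homogeneity is not preserved by free products \cite{LPS}. Andr\'e proved that virtually free groups are uniformly almost homogeneous. Dente-Byron and Perin \cite{DP} stated a criterion for $d(G)=1$ in terms of the JSJ decompositions of the one-ended free factors of $G$. Guirardel, Levitt and Sklinos \cite{GLS} described equality of types by means of relative cores, and deduced that free products of prototypes and free groups are homogeneous.

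In this paper we find $d(G)$ for all $G$. Three examples show what the answer has to account for.

\begin{ex}
Glue a once punctured torus to $\F_3$ along a commutator $c$ which lies in no proper free factor. Then $\F_3$ is an elementary subgroup of the resulting group $G$, so all its bases have the same type in $G$. The automorphisms of $\F_3$ which extend to $G$ send $c$ into finitely many conjugacy classes, so they form a subgroup of infinite index. Hence $d(G)=\infty$. This is the mechanism behind the first two obstructions of \cite{DP}.
\end{ex}

In the next two examples $R,R_1,R_2$ are fundamental groups of closed hyperbolic $3$-manifolds with trivial isometry group, and $R_1\not\simeq R_2$; see \cite{BL}. These groups are one-ended, have no cyclic splitting, and have no outer automorphism. Both examples are worked out in Section~\ref{examples}.

\begin{ex}\label{exE}
Let $z_1,\dots,z_n\in R$ be pairwise non-commensurable elements which are not proper powers. Attach to each of them both boundary components of a twice punctured Klein bottle:
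$$E_n=\langle R,\ t_i,x_i,y_i\mid [z_i,t_i]=x_i^2y_i^2\quad(1\le i\le n)\rangle .$$
Then $d(E_n)=n$. In particular $E_1$ is homogeneous, although a proper subsurface of its JSJ surface floor-retracts. So the first condition of the criterion in \cite[Section 8]{DP} is not necessary.
\end{ex}

\begin{ex}\label{exK}
Let $w_i\in R_i$ be non-trivial and not a proper power, and let
$$K=\langle R_1,R_2,x,y\mid w_1^2w_2^2=x^2y^2\rangle,$$
one of the groups studied in \cite{GLS}. Then $K*K$ is homogeneous and $K*K*\Z$ is not. So no criterion which, like that of \cite{DP}, depends only on the one-ended factors can be correct.
\end{ex}

Our main result is Theorem~\ref{main}. Start from the one-ended free factors of $G$ and repeatedly cut out a subsurface of the JSJ decomposition which floor-retracts; call the groups obtained \emph{blocks}. There are exactly two obstructions to almost homogeneity: a curve along which we cut may have infinite orbit under the automorphisms of its block, or a block may be free while $G$ is freely decomposable. In their absence $d(G)$ is finite and is an explicit sum of indices. In all cases $d(G)=n(g)$ for some element $g$, so homogeneity can be tested on single elements. Theorem~\ref{algo} shows that $d(G)$ is computable, and in particular that homogeneity is decidable.

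The plan of comparing cores, and then trying to extend isomorphisms between them, comes from \cite{DP}. Our model-theoretic input is the theorem of \cite{GLS} quoted as Theorem~\ref{GLSthm}, one direction of which rests on Sela's work. We do not treat groups with torsion, and when $d(G)=\infty$ we do not determine which types contain infinitely many orbits.

\section{JSJ decompositions and floors}

\subsection{Conventions}

All groups that we split are torsion-free hyperbolic. We write $S_{g,b}$ and $N_{g,b}$ for the orientable and non-orientable surfaces of genus $g$ with $b$ boundary components, and omit $b$ if it is $0$. A surface with boundary is \emph{non-exceptional} if it is $S_{1,1}$ or has $\chi\le-2$; it then carries a pseudo-Anosov homeomorphism.

A retract $B$ of $G$ is hyperbolic, and tuples of $B$ which are conjugate in $G$ are conjugate in $B$. It is also malnormal. Indeed, let $\rho$ be the retraction and suppose that $b\neq1$ and $gbg^{-1}$ lie in $B$. Then $\rho(g)^{-1}g$ lies in the maximal cyclic group containing $b$, which $\rho$ fixes by uniqueness of roots. So $g\in B$.

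\subsection{Centered splittings}

\begin{defi}[centered splitting, \cite{GLS}]
A \emph{centered splitting} of $L$ is a decomposition as a graph of groups of the following form. One vertex carries $Q=\pi_1(\Sigma)$, where $\Sigma$ is a compact connected surface with boundary and $\chi(\Sigma)<0$. The other vertices carry the \emph{bottom groups} $B_1,\dots,B_n$. There is one edge for each boundary component of $\Sigma$; it carries the fundamental group of that component and joins $\Sigma$ to a bottom vertex. Conjugates of the $B_i$ in $L$ are also called bottom groups.
\end{defi}

A centered splitting of a one-ended group is minimal, since a surface with an unattached boundary component would give a free splitting. The next lemma says that a vertex group remembers its edge groups.

\begin{lemma}\label{halfspace}
Let a one-ended group $L$ act minimally on trees $T,T'$ with infinite cyclic edge stabilizers, and let $v\in T$, $v'\in T'$ be vertices with the same stabilizer $B$. For an edge $e$ at $v$, let $W_e$ be the set of $g\in L$ such that $[v,gv]$ contains $e$. Define $W_{e'}$ likewise for $e'$ at $v'$. If $L_e\cap L_{e'}=1$, then $W_e\cap W_{e'}=\emptyset$. Consequently each $L_e$ meets some $L_{e'}$ non-trivially.
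\end{lemma}

\begin{proof}
In a Cayley graph of $L$, the coboundary of $W_e$ consists of finitely many $L_e$-orbits of edges. If $L_e\cap L_{e'}=1$, the $L_e$-translates of $W_{e'}$ are pairwise disjoint, so only finitely many of these edges meet $W_{e'}$. The same holds with $e,e'$ exchanged. Thus $W_e\cap W_{e'}$ has finite coboundary. It misses the infinite group $B$, so it is finite by one-endedness. It is a union of cosets $gB$, so it is empty. Finally $W_e\neq\emptyset$ by minimality, and the sets $W_{e'}$ cover $L\setminus B$.
\end{proof}

\subsection{JSJ decomposition}

A one-ended group $L$ has a canonical cyclic JSJ decomposition (\cite{Bow}, \cite[Theorem 9.18]{GL}). If $L$ is a closed surface group, it is reduced to that surface. Otherwise it is bipartite, with cyclic vertices on one side and rigid or surface vertices on the other. Its edge groups and rigid vertex groups are elliptic in all cyclic splittings, and it has a common refinement with each cyclic splitting. We call its surfaces the \emph{surfaces of $L$}.

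Subsurfaces are connected and $\pi_1$-injective, have $\chi<0$, and are taken up to isotopy. A proper subsurface is one not isotopic to the whole surface. If $Y$ is a subsurface with boundary of a surface of $L$, let $\Gamma(Y)$ be the centered splitting obtained by refining the JSJ decomposition along $\partial Y$ and collapsing all edges not adjacent to $Y$. The following is known (compare \cite[Section 6]{DP}).

\begin{lemma}\label{JSJ}
Every centered splitting $\Gamma$ of a one-ended group $L$ whose surface is non-exceptional is of the form $\Gamma(Y)$. Hence there are finitely many up to $\Aut(L)$.
\end{lemma}

\begin{proof}
We use that an action of a surface group on a tree, with cyclic edge stabilizers and elliptic boundary subgroups, is dual on its minimal subtree to a family of disjoint curves \cite[III.2.6]{MS}. Let $Q$ be the surface group of $\Gamma$. Its boundary subgroups are elliptic in the JSJ tree, because there is a common refinement. If $Q$ were not elliptic, an essential two-sided curve of its surface would fix an edge of the JSJ tree. But this curve crosses another one, so it is hyperbolic in some cyclic splitting of $L$. Thus $Q$ fixes a vertex, necessarily a surface vertex $\Sigma$. Letting $\pi_1(\Sigma)$ act on the tree of $\Gamma$ shows that $Q=\pi_1(Y)$ for a subsurface $Y$ of $\Sigma$.

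Now $Q$ is a vertex group of both $\Gamma$ and $\Gamma(Y)$. Distinct edges at a surface vertex have stabilizers which intersect trivially, so Lemma~\ref{halfspace} gives a bijection $e\mapsto e'$ with $W_e=W_{e'}$. These sets determine the tree: its bottom vertices correspond to the maximal sets of surface vertices no two of which are separated by a third. So $\Gamma=\Gamma(Y)$. Finally, a surface has finitely many subsurfaces up to homeomorphisms fixing the boundary, and these homeomorphisms extend to automorphisms of $L$.
\end{proof}

\subsection{Floors}

\begin{defi}[floor]
A centered splitting of $L$ is a \emph{floor} if $\Sigma$ is non-exceptional and there is a morphism $p:Q\to B_1*\dots*B_n*\Z$ with non-abelian image which agrees on each boundary subgroup, up to conjugation, with the attaching map. A subsurface $Y$ \emph{floor-retracts} if $\Gamma(Y)$ is a floor.
\end{defi}

These are the retractable centered splittings of \cite{GLS}, and the extended hyperbolic floors with one surface of \cite{DP}. The factor $\Z$ only matters when $B=B_1*\dots*B_n$ is cyclic: otherwise any non-trivial element of $B*\Z$ survives under some retraction onto $B$. Write $\beta(L)=\dim H_1(L;\Z/2)$.

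\begin{lemma}\label{basic}
For a floor of $L$ the following hold.
\begin{enumerate}
\item There is a retraction $L\to B_i$ which kills the other $B_j$.
\item At every vertex, generators of the incident edge groups add up to $0$ in the mod $2$ homology of the vertex group.
\item $\sum_i\beta(B_i)<\beta(L)$.
\item $Q$ is elliptic in every free splitting of $L$. In particular, free groups have no floor.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $p$ extends to a morphism $L\to B_1*\dots*B_n*\Z$ which is a conjugation on each $B_i$. This gives (1). Item (2) holds at the surface vertex, and it follows at $B_i$ by applying $p$ and projecting to $B_i$.

By (1), $\bigoplus H_1(B_i;\Z/2)$ injects into $H_1(L;\Z/2)$. The cokernel vanishes only if $\Sigma$ is planar and each $B_i$ has a single incident edge. In that case the retraction to $B_1$ would kill all boundary curves but one, hence that one too, which is absurd. This proves (3).

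For (4) we use a parity argument, which is a variant of \cite[Lemma 4.1]{BF} as applied in \cite{Pe}. Let $T$ be the tree of the floor, and let $\varepsilon$ be an edge of an $L$-tree $S$ with trivial edge stabilizers. Let $X$ be the set of edges $e$ of $T$ such that $L_e$ is hyperbolic in $S$ and has $\varepsilon$ on its axis. This set is finite, since $L$ acts freely on the edges of $S$ and $L_e$ is cocompact on its axis. Fix a vertex $x$ of $T$ and a vertex $o$ of $S$. Counting modulo $2$ the edges of $[o,go]$ which lie in $L_x\varepsilon$ defines a morphism $L_x\to\Z/2$. Its value on a generator of an incident edge group $L_e$ is the parity of $|X\cap L_xe|$. By (2), an even number of edges of $X$ meet $x$. So $X$ is a finite forest without leaves, and is empty. Hence all boundary subgroups of $Q$ are elliptic in $S$. So is $Q$, as a surface group does not split freely relative to its boundary.
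\end{proof}

In the next lemma, having \emph{the same boundary values} means agreeing up to conjugation on each boundary subgroup.

\begin{lemma}\label{pinch}
Let $\Sigma$ be a compact connected surface with boundary, and let $p:\pi_1(\Sigma)\to A*A'$ be a morphism to a torsion-free group which sends each boundary subgroup non-trivially into a conjugate of $A$.
\begin{enumerate}
\item If $p$ has non-abelian image, so does some morphism $\pi_1(\Sigma)\to A*\Z$ with the same boundary values.
\item If the induced map $\pi_1(\Sigma)\to A'$ is non-trivial, then $\Sigma=\Sigma_1\#\Sigma_2$, where $\Sigma_2$ is a torus or a Klein bottle and some morphism $\pi_1(\Sigma_1)\to A$ has the same boundary values as $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By transversality there are disjoint two-sided curves, killed by $p$, whose complementary components map into conjugates of $A$ or $A'$ (see \cite[Lemma 3.4]{Pe}). Cut along them and cap off with discs. Then $p$ factors through the free product of the groups of the pieces and the fundamental group $F$ of the dual graph. The pieces with boundary map into conjugates of $A$.

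Suppose that $F\ne1$, or that some closed piece has non-trivial image, in which case it is not a sphere or a projective plane. Then $F$, or the group of that piece, maps onto $\Z$. Conjugating the pieces with boundary into $A$ and killing the rest gives (1). Moreover the non-separating curve, or the closed piece, provides a torus or Klein bottle summand, and the same recipe on the other summand gives (2).

Otherwise the image of $p$ is generated by the images of the pieces with boundary, so the hypothesis of (2) fails. For (1), conjugate these pieces into $A$; if there are several, conjugate one of them further by a generator of $\Z$.
\end{proof}

\begin{lemma}\label{restrict}
Let $\Gamma$ be a floor of $L$, and let $A$ be a possibly trivial subgroup of a bottom group. Refine each bottom vertex by its Grushko decomposition relative to the incident edge groups and to $A$, with the free part represented by loops. In the resulting graph of groups $\hat\Gamma$, let $\Gamma_0$ be the star of the surface vertex, and let $L_0=\pi_1(\Gamma_0)$.

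Then $L_0$ is a free factor of $L$, and $\Gamma_0$ is a floor of $L_0$. Moreover $L_0$ is freely indecomposable (relative to $A$, if $A$ lies in a conjugate of $L_0$).
\end{lemma}

\begin{proof}
The edges outside $\Gamma_0$ carry trivial groups, so $L_0$ is a free factor. Up to conjugating factors, the free product of the bottom groups of $\Gamma_0$ is a free factor of that of $\Gamma$. So $\Gamma_0$ is a floor by Lemma~\ref{pinch}(1). In a (relative) free splitting of $L_0$, the surface group is elliptic by Lemma~\ref{basic}(4). Then so are the bottom groups of $\Gamma_0$, by construction. As the edge groups of $\Gamma_0$ are non-trivial, $L_0$ is elliptic.
\end{proof}

Conversely, a floor of $L$ extends to a floor of $L*L'$, in which any chosen bottom group $B$ is replaced by $B*L'$.

\section{Tower factors and types}

\subsection{Cores}

We recall the terminology of \cite{GLS}. A group $L$ is an \emph{\'etage} over $L'$ if $L=L'*\Z$, or if $L$ has a floor and $L'$ is the retract obtained as the free product of suitable conjugates of $B_1,\dots,B_n$. The \'etage is \emph{relative to $A$} if $A$ is conjugate into $L'$ in the first case, and into a bottom group in the second. A \emph{tower} is a finite sequence of \'etages. A \emph{core of $L$ relative to $A$} is a subgroup $C\geq A$ such that $L$ is a tower over $C$ relative to $A$, and $C$ is not an \'etage relative to $A$. For $A=1$ we write $C=c(L)$.

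\begin{thm}[{\cite[Sections 2 and 9]{GLS}}]\label{GLSthm}
Relative cores exist. The core $c(L)$ is unique up to isomorphism, and $c(L*L')\simeq c(L)*c(L')$. If $C,C'$ are cores of $G$ relative to tuples $u,v$, then $u$ and $v$ have the same type if and only if some isomorphism $C\to C'$ sends $u$ to $v$.
\end{thm}

\begin{defi}[tower factor]
The \emph{tower factors} of $G$ form the smallest collection of subgroups which contains $G$ and is closed under taking non-trivial free factors and bottom groups of floors. For a tower factor $H$, let $\Emb(H)$ be the set of embeddings $H\to G$ whose image is a tower factor, and let $m(H)$ be the number of $\Aut(G)$-orbits in $\Emb(H)$.
\end{defi}

Tower factors are retracts of $G$. If $m(H)<\infty$, then the automorphisms of $H$ which extend to $G$ have finite index in $\Aut(H)$.

\begin{prop}\label{types}
Every non-trivial tuple $u$ lies in a tower factor $H$ such that the tuples having the type of $u$ are exactly the $\varphi(u)$ with $\varphi\in\Emb(H)$. If $\langle u\rangle$ is a tower factor, one can take $H=\langle u\rangle$. Consequently $d(G)=\sup_H m(H)$.
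\end{prop}

\begin{proof}
\emph{Step 1: if $C$ is a core relative to $u$, the smallest free factor of $C$ containing $u$ is a tower factor.} Let $G=L^0>\dots>L^k=C$ be the tower, and let $H^j$ be the smallest free factor of $L^j$ containing $u$. We argue by induction on $j$. If $L^j=L^{j+1}*\Z$, then $H^{j+1}=H^j$. Otherwise $u$ lies in a bottom group $B$ which is a free factor of $L^{j+1}$. Apply Lemma~\ref{restrict} with $A=\langle u\rangle$, and let $B'$ be the vertex group of $\hat\Gamma$ containing $u$. It is a free factor of $B$, so $H^{j+1}$ is a free factor of $B'$. If the vertex is outside $\Gamma_0$, then $B'$ is a free factor of $L^j$ and $H^{j+1}=H^j$. If it is in $\Gamma_0$, then $H^j=L_0$ and $B'$ is a bottom group of a floor of $H^j$.

\emph{Step 2: if $H$ is a tower factor, then $G$ has a core relative to $H$ of the form $H*P$, where the isomorphism type of $P$ depends only on that of $H$.} Follow a sequence of operations leading from $G$ to $H$, but keep the discarded groups as additional free factors. Since floors extend to free products, this exhibits $G$ as a tower over some $H*L$, relative to $H$. Continuing with the \'etages of $L$, we reach $H*P$ with $P\simeq c(L)$.

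The group $P$ has no free factor $\Z$, so $H*P$ is not an \'etage of the first kind relative to $H$. Suppose it has a floor relative to $H$. By Lemma~\ref{restrict} with $A=1$, the surface group lies in a one-ended free factor which has a floor. This factor is not conjugate into $H$, as $H$ is conjugate into a bottom group. It is not conjugate into $P$, as $P$ has no floor. Hence $H*P$ is a relative core. Finally $c(G)\simeq c(H)*P$, which determines $P$ by uniqueness of Grushko decompositions.

\emph{Step 3.} Take a core relative to $u$, chosen as in Step 2 if $\langle u\rangle$ is a tower factor. Let $H$ be its smallest free factor containing $u$. If $v$ has the type of $u$, the isomorphism of Theorem~\ref{GLSthm} restricts to an element of $\Emb(H)$, by Step 1 applied to $v$. Conversely, by Step 2, each $\varphi\in\Emb(H)$ extends to an isomorphism between cores relative to $H$ and $\varphi(H)$. So $\varphi$ preserves the type of a generating tuple of $H$, hence that of $u$. Thus $n(u)\le m(H)$, with equality if $u$ generates $H$.
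\end{proof}

\subsection{Single elements}

We use Bogopolski's test words (\cite[Section 12]{Bo1}, \cite[Corollary 5.3]{Bo2}). For torsion-free hyperbolic groups his result reads as follows. Let $a=(a_1,\dots,a_k)$, with $k\ge3$, consist of pairwise non-commensurable non-trivial elements of $G$ which are not proper powers. Then there is a word $w$ such that every solution in $G$ of $w(x)=w(a)$ is conjugate to the tuple $a$.

\begin{prop}\label{single}
Each tower factor $H$ contains an element $g$ with $n(g)\ge m(H)$.
\end{prop}

\begin{proof}
If $H$ is cyclic, take a generator. Otherwise $H$ is generated by a tuple $a$ as above. Indeed, if $a_1\in H$ is not a proper power and $h\in H\setminus\langle a_1\rangle$, it is standard that $ha_1^N$ is not a proper power for large $N$, and its stable length tends to infinity. So we can modify a generating set one element at a time. The required properties pass from $H$ to $G$ by malnormality.

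Let $w$ be a test word for $a$. The statement that every solution of $w(x)=w(a)$ is conjugate to $a$ is a first-order property of $a$. It therefore holds for all tuples of the same type. If $a',a''$ are two such tuples and an automorphism sends $w(a')$ to $w(a'')$, it sends $a'$ to a conjugate of $a''$. Since $w(a')$ and $w(a'')$ have the type of $w(a)$, we get $n(w(a))\ge n(a)=m(H)$.
\end{proof}

\section{First obstruction: edge groups with infinite orbit}

From now on $G=G_1*\dots*G_s*\F_r$, where the $G_i$ are one-ended.

\subsection{Tame floors}

\begin{defi}[blocks, tame floors]
The \emph{blocks} of $G$ are the conjugates of the $G_i$ and, recursively, the bottom groups of floors of one-ended blocks. A floor of a one-ended group is \emph{tame} if, for each bottom group $B$ and each generator $c$ of an incident edge group, the $\Aut(B)$-orbit of $c$ meets only finitely many conjugacy classes.
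\end{defi}

Blocks are tower factors. Tameness can be made explicit, by arguments close to those of \cite[Section 5]{DP}.

\begin{lemma}\label{tame}
A floor of a one-ended group is tame if and only if each bottom group $B$ is of one of the following kinds:
\begin{enumerate}
\item $B$ is cyclic;
\item $B=\F(a,b)$, and the incident edge groups are conjugate into $\langle[a,b]\rangle$;
\item $B$ is one-ended, and the incident edge groups are elliptic in all splittings of $B$ over maximal cyclic subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be one-ended. The Dehn twists of its splittings over maximal cyclic subgroups generate a subgroup of finite index in $\Out(B)$ \cite{RS}. Each twist fixes the conjugacy classes which are elliptic in its splitting, and has infinite orbits on the others \cite[Section 5]{DP}. So a conjugacy class has finite orbit exactly when it is elliptic in all these splittings.

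In $\F(a,b)$, automorphisms preserve the conjugacy class of $\langle[a,b]\rangle$. A pseudo-Anosov homeomorphism of the punctured torus has infinite orbits on all classes not meeting this subgroup.

Any other non-cyclic $B$ has a one-edge free splitting with a non-cyclic vertex group $X$. As the ambient group is one-ended, some incident edge group $\langle c\rangle$ is hyperbolic in it. Choose $b\in X$ commuting with none of the non-trivial $X$-syllables of the cyclic normal form of $c$. Conjugate the other factor by $b^k$, or multiply the stable letter by $b^k$. As $k$ varies, infinitely many syllables appear, so we obtain infinitely many conjugacy classes.
\end{proof}

\begin{prop}\label{obst1}
If a one-ended block $H$ has a floor which is not tame, then $m(B)=\infty$ for one of its bottom groups $B$.
\end{prop}

\begin{proof}
Let $B$ be a bottom group with $m(B)<\infty$. There are finitely many conjugacy classes of subgroups of $G$ isomorphic to the one-ended group $H$ \cite{RS,De}. Hence a finite index subgroup of $\Aut(B)$ extends to automorphisms of $G$ sending $H$ to a conjugate. This conjugate contains $B$, so it is $H$ by malnormality.

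Apply Lemma~\ref{halfspace} to the floor and its image under such an automorphism. The automorphism permutes the finitely many $B$-conjugacy classes of maximal cyclic subgroups of $B$ containing an incident edge group. So the tameness condition holds at $B$.
\end{proof}

\subsection{Proper subsurfaces which floor-retract}

Tameness almost excludes proper subsurfaces. The following replaces the first condition of \cite{DP}; Section~\ref{examples} shows that exceptions do occur.

\begin{prop}\label{subsurf}
Let $H$ be a one-ended group all of whose floors are tame. Suppose that a proper subsurface $Y$ of a surface $\Sigma$ of $H$ floor-retracts. Then $\Sigma$ is $S_2$, $N_4$, $N_{2,2}$ or $N_{3,1}$. In the last two cases $\Sigma$ floor-retracts as well, and $\Gamma(Y)$ and $\Gamma(\Sigma)$ have the same non-cyclic bottom groups.
\end{prop}

\begin{proof}
\emph{Step 1: for any floor-retracting $Y\subset\Sigma$, a complementary component $X$ with $\chi(X)<0$ is a once punctured torus.} Let $c$ be a curve of $X\cap Y$, and let $B$ be the bottom group containing $\pi_1(X)$. An essential arc of $X$ from $c$ to $c$ gives a non-trivial free splitting of $B$. So $B$ is as in Lemma~\ref{tame}(2). Both sides of $c$ have $\chi<0$. Hence $c$ is not a proper power in $H$, and is not commensurable with any other boundary curve of $Y$. So $B$ has a single incident edge, with group $\langle[a,b]\rangle$, and $B$ is a punctured torus which enlarges the surface $Y$. By Lemma~\ref{JSJ} (or because $H$ is then a closed surface group), $B\le\pi_1(\Sigma)$. Thus $B=\pi_1(X)$ with $c$ a commutator, and $X=S_{1,1}$.

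\emph{Step 2: $\Sigma$ is closed.} For $g\ge3$, the surface $S_g$ is the double of $S_{0,g+1}$, and one half retracts onto the other. For $g\ge5$, the surface $N_g$ is the union of $N_{\lceil g/2\rceil,1}$ and $N_{\lfloor g/2\rfloor,1}$, and the first retracts onto the second. These floors contradict Step 1. In $N_3$ the only non-exceptional subsurface is the complement $S_{1,1}$ of a M\"obius band. It does not floor-retract, as one sees by abelianizing. This leaves $S_2$ and $N_4$.

\emph{Step 3: $\Sigma$ has boundary.} By Step 1, the complement of $Y$ consists of collars of $\partial\Sigma$ and at least one annulus, M\"obius band or punctured torus in the interior. The bottom groups of $\Gamma(Y)$ are those of $\Gamma(\Sigma)$, whose free product we call $A$, and the groups of the interior components, whose free product we call $A'$. The floor gives a morphism $\pi_1(\Sigma)\to A*A'$ to which Lemma~\ref{pinch}(2) applies. Write $\Sigma=\Sigma_1\#\Sigma_2$ and $p_1:\pi_1(\Sigma_1)\to A$ accordingly.

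Fix a boundary curve $\delta$ of $\Sigma$. We may view $\Sigma$ as $\Sigma_1$ together with a twice punctured copy of $\Sigma_2$ containing $\delta$. This copy is a double $X\cup\bar X$ with $\delta\subset X$, where $X$ is a pair of pants if $\Sigma_2$ is a torus, and $X=N_{1,2}$ otherwise. Use $p_1$ on $\Sigma_1$ and the folding $\bar X\to X$ on $\bar X$. This shows that $\Sigma_1\cup\bar X$ floor-retracts, provided its Euler characteristic $\chi(\Sigma_1)-1$ is at most $-2$. That would contradict Step 1. Since $\Sigma_1$ is not a disc, it is an annulus or a M\"obius band. So $\Sigma$ is $S_{1,2}$, $N_{2,2}$ or $N_{3,1}$.

If $\Sigma=S_{1,2}$, the map $p_1$ shows that one boundary curve is attached to a conjugate of the inverse of the other. Let $X$ be a pair of pants containing both. Its third boundary curve is then a non-trivial commutator in the bottom group containing $\pi_1(X)$. So the complementary punctured torus floor-retracts, again contradicting Step 1.

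In the two remaining cases, $p_1$ and an epimorphism $\pi_1(\Sigma_2)\to\Z$ show that $\Sigma$ floor-retracts. No interior component is a punctured torus, for $Y$ would then have $\chi=-1$ and at least two boundary curves.
\end{proof}

\section{Second obstruction: free blocks in a free product}

\begin{prop}\label{obst2}
If $G$ is freely decomposable and has a free block, then $m(H)=\infty$ for some tower factor $H$.
\end{prop}

\begin{proof}
Say the block lies in $G_1$, let $\langle c\rangle$ be a free factor of it, and write $G=G_1*L$ with $L\ne1$. Floors extend to free products, so $H=\langle c\rangle*L$ is a tower factor. Pick $g\in L\setminus\{1\}$, and let $\tau\in\Aut(H)$ fix $L$ and send $c$ to $cg$. For $k\ne0$, the element $\tau^k(c)=cg^k$ is not conjugate into any $G_i$, whereas $c$ is. So no non-trivial power of $\tau$ extends to $G$.
\end{proof}

\section{Tower factors in the absence of the two obstructions}

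In this section we assume:
\begin{description}
\item[(T1)] every floor of a one-ended block is tame;
\item[(T2)] if $G$ is freely decomposable, then no block is free.
\end{description}

\subsection{Systems of blocks}

\begin{defi}[systems]
\emph{Systems} are sets of conjugacy classes of blocks, defined recursively. The set $\{G_1,\dots,G_s\}$ is a system. If a one-ended member of a system is replaced by the bottom groups $B_1,\dots,B_n$ of one of its floors, the result is a system.
\end{defi}

We do not distinguish between a member and a subgroup representing it. Every block belongs to a system. By Lemma~\ref{basic}(1), each member of a system is the image of a retraction of $G$ killing the others. By Lemma~\ref{basic}(3), a system is obtained in at most $\beta(G)$ steps. For a system $\cS$, let $O(\cS)\le\prod_{B\in\cS}\Out(B)$ be the subgroup induced by the automorphisms of $G$ which preserve each member up to conjugacy.

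\begin{prop}\label{finite}
Each $O(\cS)$ has finite index, and there are finitely many systems up to $\Aut(G)$.
\end{prop}

\begin{proof}
We use induction on the number of steps; for the initial system, $O(\cS)$ is the whole product. Let $\cS$ be obtained from $\cS'$ by replacing $H$ by $B_1,\dots,B_n$. Let $U\le\Out(H)$ be the subgroup preserving the conjugacy class of each $B_j$. Automorphisms of the $B_j$ which are conjugations on all incident edge groups extend simultaneously to $H$. So by tameness the image of $U$ in $\prod\Out(B_j)$ has finite index. By induction, $O(\cS')$ meets $U\times\prod_{B\in\cS',B\ne H}\Out(B)$ in a subgroup of finite index. The image of this subgroup in $\prod_{B\in\cS}\Out(B)$ has finite index and lies in $O(\cS)$.

The floors of $H$ form finitely many orbits under $\Out(H)$, by Lemma~\ref{JSJ}, hence under $O(\cS')$. As the number of steps is bounded, the second assertion follows.
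\end{proof}

The blocks can be seen directly in the JSJ decomposition $\Lambda_i$ of $G_i$. The next statement is not needed for the main theorem.

\begin{cor}\label{readoff}
Suppose $G_i$ is not $\pi_1(S_2)$ or $\pi_1(N_4)$. Then every non-cyclic block in $G_i$ is the fundamental group of a component of $\Lambda_i-V$, for some set $V$ of surface vertices. The floors of such a block come from surfaces of that component.
\end{cor}

\begin{proof}
Let $H$ be a one-ended block carried by a component $\Lambda'$ of $\Lambda_i-V$, and let $\Sigma$ be a surface of $H$ with a floor-retracting subsurface. By induction and Proposition~\ref{subsurf}, it suffices to show that $\Sigma$ is a vertex of $\Lambda'$, for then $\Gamma(\Sigma)$ is a collapse of $\Lambda'$ by Lemma~\ref{JSJ}. We may assume $V\ne\emptyset$.

The edge groups joining $\Lambda'$ to $V$ have finite orbit up to conjugacy under $\Aut(G_i)$. By Proposition~\ref{finite} the same holds under $\Aut(H)$. So they cross no two-sided curve of $\Sigma$ which does not bound a M\"obius band. These curves fill $\Sigma$, since $\Sigma$ is neither exceptional nor $N_3$. Hence $\Sigma$ is not closed, and $\Gamma(\Sigma)$ extends to a splitting of $G_i$. By Lemma~\ref{JSJ}, $\Sigma$ is a subsurface of a surface $\Sigma'$ of $\Lambda_i$, necessarily a vertex of $\Lambda'$. The same lemma in $H$ gives $\Sigma'=\Sigma$.
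\end{proof}

\subsection{Admissible families}

\begin{defi}[admissible families]\label{admissible}
If $G$ is one-ended, an \emph{admissible family} consists of a single conjugacy class, either of a block or of a cyclic free factor of a block isomorphic to $\F_2$.

If $G$ is freely decomposable, let $\cB$ be a subset of a system. Suppose it has $k$ members, and that exactly $l$ of the factors $G_i$ contain one of them up to conjugacy. The \emph{excess} of $\cB$ is $e(\cB)=k-l$, and $\cB$ is \emph{admissible} if $e(\cB)\le r$.
\end{defi}

An \emph{isomorphism} between admissible families is a bijection between their members, together with isomorphisms between corresponding members, each taken up to conjugation. Let $\Out(\cB)$ be the group of isomorphisms $\cB\to\cB$, and let $\Out_G(\cB)$ be the subgroup induced by automorphisms of $G$. The number of $\Aut(G)$-orbits of isomorphisms from $\cB$ to admissible families is
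\begin{equation}\label{nu}
\nu(\cB)=\sum_{\cB'}\,[\Out(\cB'):\Out_G(\cB')],
\end{equation}
where $\cB'$ runs over representatives of the $\Aut(G)$-orbits of admissible families isomorphic to $\cB$. For the empty family, $\nu=1$.

By Proposition~\ref{finite}, there are finitely many admissible families up to $\Aut(G)$, and all these indices are finite. For cyclic free factors of a block $\F_2$, we use here that $\Aut(\F_2)$ is transitive on primitive elements.

\begin{prop}\label{oneended}
If $G$ is one-ended, its tower factors are the members of admissible families, and $m(H)=\nu(\{H\})$.
\end{prop}

\begin{proof}
By Lemma~\ref{tame}, a block is one-ended or free of rank at most $2$. In the first case it has no proper non-trivial free factor, and in the second it has no floor.
\end{proof}

\subsection{Free products}

Now let $G$ be freely decomposable, so that all blocks are one-ended. For a tower factor $H$, let $\cB(H)$ be the set of conjugacy classes in $G$ of its one-ended Grushko factors, and let $q(H)$ be the rank of its free part.

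\begin{defi}[standard subgroups]
A subgroup $H$ of $L$ is \emph{standard} if $L$ has a possibly non-minimal decomposition as a graph of groups of the following form. One vertex carries $H$. There is one vertex for each one-ended Grushko factor of $L$, and all other vertex groups are trivial. The edges with non-trivial group join $H$ to factors of $L$; there is one for each one-ended Grushko factor of $H$, and it carries that factor.
\end{defi}

\begin{lemma}\label{standard}
Every tower factor $H$ is standard in $G$, and its one-ended Grushko factors represent distinct members of a system.
\end{lemma}

\begin{proof}
The group $G$ is standard in itself, and free factors of any group are standard in it. Being standard is transitive. Indeed, if $H'$ is standard in $H$ and $H$ in $L$, refine the vertex $H$ by the decomposition given by $H'$. Then collapse the edges which join the one-ended factors of $H$ to those of $L$.

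It remains to treat a bottom group $H'$ of a floor of a tower factor $H$ for which the lemma holds. Apply Lemma~\ref{restrict} with $A=1$. The one-ended factors of $H$ are $L_0$ and the non-trivial vertex groups of $\hat\Gamma$ outside $\Gamma_0$. As $L_0$ is a block, the bottom groups of $\Gamma_0$ are blocks, hence one-ended. The group $H'$ is carried by a connected subgraph $\Delta$ of $\hat\Gamma$ with trivial edge groups. So its one-ended factors are the non-trivial vertex groups of $\Delta$. They are distinct members of the system obtained by replacing $L_0$ by the bottom groups of $\Gamma_0$.

Expand each non-trivial vertex $y$ of $\Delta$ into an edge $[y,y^*]$, with the same group on the edge and on both ends. Move to $y^*$ the edges of $\Gamma_0$ incident to $y$. Now collapse $\Delta$ to one vertex, and the new copy of $\Gamma_0$ to another. The result shows that $H'$ is standard in $H$.
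\end{proof}

\begin{prop}\label{freeprod}
Let $G$ be freely decomposable.
\begin{enumerate}
\item Let $\cB$ be a subset of a system and $q\ge0$, with $(\cB,q)\ne(\emptyset,0)$. There is a tower factor $H$ with $\cB(H)=\cB$ and $q(H)=q$ if and only if $e(\cB)+q\le r$.
\item An isomorphism $\varphi:H\to H'$ between tower factors extends to an automorphism of $G$ if and only if the isomorphism $\cB(H)\to\cB(H')$ which it defines is induced by an automorphism of $G$.
\end{enumerate}
Consequently $m(H)\le\nu(\cB(H))$, with equality if $q(H)=0$.
\end{prop}

\begin{proof}
Take a decomposition showing that $H$ is standard, delete the trivial edges, and let $E(H)$ be the fundamental group of the component of $H$. It is a free factor of $G$. Refine the vertex $H$ by its Grushko decomposition and collapse the $k$ non-trivial edges. We see that $E(H)$ is the free product of the $l$ factors $G_i$ involved and a free group of rank $q(H)+k-l$. This proves the inequality in (1).

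For the converse we may assume $q=r-e(\cB)$, and then pass to a free factor. We use induction on the number of steps producing the system. For the initial system, take a free factor of $G$. Suppose the last step replaces $X$ by $X_1,\dots,X_n$, and that $\cB$ contains exactly $X_1,\dots,X_j$ among these. We may assume $j\ge1$. Replacing them by $X$ lowers the excess by $j-1$. So by induction there is a tower factor $X*\langle t_2,\dots,t_j\rangle*L$, where $L$ has the remaining members of $\cB$ as its one-ended factors and has free rank $q$. In the floor of $X$, add trivial edges with stable letters $t_2,\dots,t_j$ joining $X_1$ to $X_2,\dots,X_j$, attach $L$ at $X_1$, and collapse the trivial edges. We get a floor of this tower factor, one of whose bottom groups is
$$X_1*t_2X_2t_2^{-1}*\dots*t_jX_jt_j^{-1}*L .$$
This is the required $H$.

In (2) the condition is clearly necessary. Suppose it holds. After composing with an automorphism of $G$, we may assume that $\varphi$ is a conjugation of $G$ on each one-ended factor $B$ of $H$. The attaching maps of the edges $B$ and $\varphi(B)$ into the relevant $G_i$ are restrictions of conjugations of $G$. Under the identification $\varphi$ they therefore differ by a conjugation of $G$, which is a conjugation of $G_i$ by malnormality. So $\varphi$ and the identity maps of the $G_i$ define an isomorphism of graphs of groups. It gives an isomorphism $E(H)\to E(H')$ extending $\varphi$. The complementary free factors of $E(H)$ and $E(H')$ in $G$ are isomorphic by uniqueness of Grushko decompositions, so $\varphi$ extends to $G$.

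By (1) and (2), $m(H)$ is the number of $\Aut(G)$-orbits of isomorphisms from $\cB(H)$ to admissible families of excess at most $r-q(H)$. The last assertion follows.
\end{proof}

\section{Full characterization}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $G$ be a non-cyclic torsion-free hyperbolic group. The following are equivalent:
\begin{enumerate}
\item $n(g)$ is finite for every element $g\in G$;
\item $G$ is almost homogeneous;
\item $G$ is uniformly almost homogeneous;
\item every floor of a one-ended block is tame and, if $G$ is freely decomposable, no block is free.
\end{enumerate}
When they hold,
$$d(G)=\max_{\cB}\ \sum_{\cB'}\,[\Out(\cB'):\Out_G(\cB')],$$
where $\cB$ runs over the admissible families, and $\cB'$ over the $\Aut(G)$-orbits of admissible families isomorphic to $\cB$. In all cases $d(G)=n(g)$ for some element $g\in G$.
\end{thm}

\begin{proof}
Clearly $(3)\Rightarrow(2)\Rightarrow(1)$. If (4) fails, Propositions~\ref{obst1} and~\ref{obst2} give a tower factor with $m(H)=\infty$. Proposition~\ref{single} then gives an element with $n(g)=\infty$.

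Suppose (4) holds. By Propositions~\ref{types}, \ref{oneended} and~\ref{freeprod}, $d(G)=\sup_H m(H)=\sup_\cB\nu(\cB)$. Up to $\Aut(G)$ there are finitely many admissible families, and each $\nu(\cB)$ is finite. This gives (3) and, by \eqref{nu}, the formula. Applying Proposition~\ref{single} to a tower factor with $m(H)=d(G)$ gives the last assertion.
\end{proof}

\begin{cor}
The following are equivalent:
\begin{enumerate}
\item $G$ is homogeneous;
\item any two elements of $G$ with the same type lie in the same orbit;
\item \emph{(T1)} and \emph{(T2)} hold, and every isomorphism between admissible families is induced by an automorphism of $G$.
\end{enumerate}
\end{cor}

\subsection{An algorithm}

\begin{thm}\label{algo}
There is an algorithm which computes $d(G)$ from a finite presentation of a non-cyclic torsion-free hyperbolic group $G$. In particular, homogeneity and almost homogeneity are decidable.
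\end{thm}

\begin{proof}
For hyperbolic groups given by presentations, one can do the following.
\begin{enumerate}
\item[(a)] Compute the Grushko decomposition \cite{DGr} and the canonical JSJ decomposition of a one-ended group \cite{Ba}.
\item[(b)] Decide whether a finite system of equations and inequations has a solution \cite{DG1}.
\item[(c)] Compute generators of the automorphism group, and decide whether some isomorphism between two groups sends each of finitely many given tuples to a conjugate of a prescribed tuple \cite{DG2}.
\end{enumerate}

Let $H$ be a one-ended block. By (a) and (c) we find its surfaces, and we list their subsurfaces up to homeomorphisms fixing the boundary. By (b) we decide which ones floor-retract. By Lemma~\ref{JSJ}, this lists the floors of $H$ up to $\Aut(H)$.

Tameness is decided by Lemma~\ref{tame}. Only a one-ended bottom group $B$ needs comment. For each incident edge group $\langle c\rangle$ we run two procedures. The first applies generators of $\Aut(B)$ to the conjugacy class of $c$ until the orbit closes up. The second searches, by Tietze transformations, for a splitting of $B$ over a maximal cyclic subgroup in which $c$ has a cyclically reduced normal form of positive length. Exactly one of them stops.

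We repeat this on the one-ended bottom groups. The process ends by Lemma~\ref{basic}(3), and it decides (T1) and (T2). If one of them fails, $d(G)=\infty$.

Otherwise, for any system $\cS$ we have generators of $\prod_{B\in\cS}\Out(B)$ and, by (c), a membership test for its finite index subgroup $O(\cS)$. So we can find coset representatives. Applying them to the listed floors, step by step, gives a finite list of systems meeting every $\Aut(G)$-orbit. Applying them to a basis element of each block $\F_2$ as well, we obtain such a list of admissible families. Using (c) we find which families are isomorphic. Composing one isomorphism with permutations of isomorphic members and with coset representatives gives a finite list of isomorphisms meeting every orbit counted by $\nu(\cB)$. We remove repetitions by (c). This computes every $\nu(\cB)$, hence $d(G)$.
\end{proof}

\subsection{Examples}\label{examples}

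\paragraph{The groups $E_n$.}
The groups of Examples~\ref{exE} and~\ref{exK} are hyperbolic by the combination theorem \cite{BF2}. They are one-ended, since the groups $R,R_1,R_2$, and hence the surface groups, are elliptic in any free splitting.

For $I\subset\{1,\dots,n\}$, let $E_I\le E_n$ be generated by $R$ and the $t_i,x_i,y_i$ with $i\in I$. Its JSJ decomposition has a rigid vertex $R$ and, for each $i\in I$, a cyclic vertex $\langle z_i\rangle$ and a surface $N_{2,2}$. Since $\Out(R)=1$, any isomorphism $E_I\to E_J$ is the identity on $R$ after a conjugation. It follows that $I=J$, that each surface is preserved, and that the isomorphism extends to $E_n$.

The proper non-exceptional subsurfaces of $N_{2,2}$ are $N_{1,3}$, the complement of a M\"obius band, and $S_{0,4}$, the complement of an annulus or of two M\"obius bands. The map $t_i\mapsto1$, $y_i\mapsto x_i^{-1}$ shows that $N_{2,2}$ and $N_{1,3}$ floor-retract. The subsurfaces $S_{0,4}$ do not, since retracting to a cyclic bottom group $\langle c\rangle$ would give $c^2=1$.

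So the blocks are the conjugates of the $E_I$ and the cyclic groups carried by one-sided curves, and all floors are tame. We have $\nu(\{E_I\})=1$. Homeomorphisms of $N_{2,2}$ fixing the boundary act transitively on oriented one-sided curves, because the complement of such a curve is non-orientable. So $\nu(\{\langle x_1\rangle\})=n$, and $d(E_n)=n$. Every positive integer is therefore a value of $d$.

The argument of \cite[Section 4]{DP} breaks down for $E_1$ because the subsurface by which it replaces $N_{1,3}$ is $N_{1,2}$, which is exceptional.

\paragraph{The group $K$.}
Its only surface is $N_{2,2}$, attached along $w_1^2$ and $w_2^2$, and it floor-retracts by $x\mapsto w_1$, $y\mapsto w_2$. No proper subsurface does: Lemma~\ref{pinch}(2) would give an annulus joining $w_1^2$ to $w_2^{\pm2}$ in $R_1*R_2$. So the blocks of $K$ are $K,R_1,R_2$, and its floor is tame.

In $K*K$ an admissible family has at most one member in each factor. Every isomorphism between two such families is induced by automorphisms of the factors, possibly after exchanging them. Hence $K*K$ is homogeneous. In $K*K*\Z$, the family formed by $R_1$ and $R_2$ in the first factor becomes admissible. It is isomorphic to the family formed by $R_1$ in the first factor and $R_2$ in the second, and no automorphism sends one to the other.

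\paragraph{Closed surfaces.}
By Step 2 of the proof of Proposition~\ref{subsurf}, $d=\infty$ if $\chi\le-3$, and $d(\pi_1(N_3))=1$.

In $S_2$, the proper tower factors are carried by punctured tori and by non-separating curves. All floors are tame, and all isomorphisms between tower factors are induced by homeomorphisms. So $d(\pi_1(S_2))=1$; compare \cite{LPS}.

In $N_4$, a punctured torus does not floor-retract, since its boundary $x^2y^2$ is not a commutator in the complementary free group. So all bottom groups are cyclic. Being retracts, they are non-trivial in rational homology, which excludes two-sided curves with orientable complement. There remain one-sided curves, and non-separating two-sided curves with non-orientable complement. Both kinds occur, as the presentations $\langle c,x,y,z\mid c^2=x^2y^2z^2\rangle$ and $\langle c,t,x,y\mid[c,t]=x^2y^2\rangle$ show. Each kind forms one orbit of oriented curves, so $d(\pi_1(N_4))=2$.

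\begin{thebibliography}{DGr}
\bibitem[An]{An} S. Andr\'e, \emph{Virtually free groups are almost homogeneous}, arXiv:1810.11200.
\bibitem[Ba]{Ba} B. Barrett, \emph{Computing JSJ decompositions of hyperbolic groups}, J. Topol. 11 (2018).
\bibitem[BL]{BL} M. Belolipetsky and A. Lubotzky, \emph{Finite groups and hyperbolic manifolds}, Invent. Math. 162 (2005).
\bibitem[BF1]{BF} M. Bestvina and M. Feighn, \emph{Outer limits}, preprint, 1994.
\bibitem[BF2]{BF2} M. Bestvina and M. Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992).
\bibitem[Bo1]{Bo1} O. Bogopolski, \emph{Equations in acylindrically hyperbolic groups and verbal closedness}, arXiv:1805.08071.
\bibitem[Bo2]{Bo2} O. Bogopolski, \emph{On finite systems of equations in acylindrically hyperbolic groups}, arXiv:1903.10906.
\bibitem[Bow]{Bow} B. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. 180 (1998).
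\bibitem[DGr]{DGr} F. Dahmani and D. Groves, \emph{Detecting free splittings in relatively hyperbolic groups}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem[DG1]{DG1} F. Dahmani and V. Guirardel, \emph{Foliations for solving equations in groups: free, virtually free, and hyperbolic groups}, J. Topol. 3 (2010).
\bibitem[DG2]{DG2} F. Dahmani and V. Guirardel, \emph{The isomorphism problem for all hyperbolic groups}, Geom. Funct. Anal. 21 (2011).
\bibitem[De]{De} T. Delzant, \emph{L'image d'un groupe dans un groupe hyperbolique}, Comment. Math. Helv. 70 (1995).
\bibitem[DP]{DP} A. Dente-Byron and C. Perin, \emph{Homogeneity of torsion-free hyperbolic groups}, arXiv:1907.03264.
\bibitem[GL]{GL} V. Guirardel and G. Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).
\bibitem[GLS]{GLS} V. Guirardel, G. Levitt and R. Sklinos, \emph{Towers and the first-order theory of hyperbolic groups}, arXiv:2007.14148.
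\bibitem[KM]{KM} O. Kharlampovich and A. Myasnikov, \emph{Elementary theory of free non-abelian groups}, J. Algebra 302 (2006).
\bibitem[LPS]{LPS} L. Louder, C. Perin and R. Sklinos, \emph{Hyperbolic towers and independent generic sets in the theory of free groups}, arXiv:1208.2858.
\bibitem[MS]{MS} J. Morgan and P. Shalen, \emph{Valuations, trees, and degenerations of hyperbolic structures I}, Ann. of Math. 120 (1984).
\bibitem[OH]{OH} A. Ould Houcine, \emph{Homogeneity and prime models in torsion-free hyperbolic groups}, arXiv:1004.4698.
\bibitem[Pe]{Pe} C. Perin, \emph{Elementary embeddings in torsion-free hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).
\bibitem[PS]{PS} C. Perin and R. Sklinos, \emph{Homogeneity in the free group}, Duke Math. J. 161 (2012).
\bibitem[RS]{RS} E. Rips and Z. Sela, \emph{Structure and rigidity in hyperbolic groups I}, Geom. Funct. Anal. 4 (1994).
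\bibitem[Se]{Se} Z. Sela, \emph{Diophantine geometry over groups VII: The elementary theory of a hyperbolic group}, Proc. Lond. Math. Soc. 99 (2009).
\end{thebibliography}

\end{document}
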